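\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LB}{\tilde{\Delta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CP}{P_l(\mathbb{C})}
\newcommand{\HP}{P_l(\mathbb{H})}
\newcommand{\Ca}{P_2(\mathbb{O})}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms by integration by parts]{Mixed norm bounds for Riesz transforms\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciaurri, Roncal and Stinga proved that the Riesz transform of a compact Riemannian symmetric space of rank one is bounded on the mixed norm spaces $L^p(L^2)$, $1<p<\infty$. We give a short proof that assumes no bound for any singular integral. It rests on the convexity of one function of a real variable, which we obtain from Bochner's formula and an integration by parts. All exponents are treated at once, and the constant depends only on $p$.
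\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be one of the compact Riemannian symmetric spaces of rank one, and write $\LB_M=\dive_M\nabla_M$ for its Laplace--Beltrami operator. Put $-\Delta_M=\lambda_M-\LB_M$, where the shift $\lambda_M>0$ is specified in Section~\ref{sec:M}. We are concerned with the Riesz transform
$$R_Mf=|\nabla_M(-\Delta_M)^{-1/2}f|$$
on the space $L^p(L^2(M))$, whose norm is computed in polar coordinates by taking first an $L^2$ norm in the angular variable and then an $L^p$ norm in the radial one. Our aim is an elementary proof of the following result.

\begin{thm}[Ciaurri--Roncal--Stinga \cite{CRS}]\label{thm:main}
For every compact Riemannian symmetric space $M$ of rank one and every $1<p<\infty$,
$$\|R_Mf\|_{L^p(L^2(M))}\le C\|f\|_{L^p(L^2(M))},\qquad f\in L^p(L^2(M)).$$
\end{thm}

The proof in \cite{CRS} separates variables and arrives at two infinite families of Jacobi operators. It then requires Calder\'on--Zygmund estimates for their kernels, uniform in the Jacobi parameters, followed by weighted inequalities and extrapolation.

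A shorter way to mixed norm estimates is due to Herz and Rivi\`ere \cite{HR} and Rubio de Francia \cite{RdF}. One collects the rotations of $f$ into a single function with values in a Hilbert space, and applies the Marcinkiewicz--Zygmund extension of a known $L^p$ bound. Boggarapu and Thangavelu used this for the Hermite operator \cite[Section~4]{BT1}. In \cite{BT2} they obtained mixed norm estimates on $SU(2)=\Sp^3$ and deduced Jacobi inequalities from them. This method leaves the analysis inside the $L^p$ theorem, which is proved by pseudodifferential calculus (see \cite{Str}), Littlewood--Paley theory \cite{Bakry}, martingales \cite{BO1} or Bellman functions \cite{CD}. For $p\le2$ there is also the recent obstacle method \cite{OSS,CJLL}, followed by interpolation.

We keep the averaging over rotations, but prove the vector-valued inequality directly, with none of these tools. If $U(t,x)$ is a decaying harmonic function on a half-cylinder, we consider, up to a regularization,
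$$\Phi_a(t)=\int\big(a^2|\partial_tU|^2+|\nabla U|^2\big)^{p/2}\,dx .$$
The main point is that $\Phi_a-2^p\Phi_1$ is convex when $a$ is large. Since it vanishes at infinity, it is nonnegative at $t=0$, and this is already the desired estimate. The argument needs no kernel, duality or interpolation. It gives $C=C_p$ in Theorem~\ref{thm:main}, where
\begin{equation}\label{eq:constants}
C_p=2^p(b/c)^2,\qquad b=2+2|p-2|,\qquad c=\min\{1,p-1\}.
\end{equation}
We have not tried to make this constant small.

The idea of comparing Laplacians of powers of harmonic functions comes from P.~Stein's proof of the M.~Riesz theorem \cite{PStein}; see also \cite{Essen}. The closest work in higher dimensions that we know is by Ba\~nuelos and Os\k{e}kowski \cite{BO2}. For real-valued functions on $\Real^d$, they apply special functions directly to a harmonic gradient (Burkholder's for $p<2$, a modification of Pichorides' for $p>2$) and get far better constants. Here the comparison of $\Phi_a$ with $\Phi_1$ takes the place of those functions. Our integration by parts uses a differentiated form of the classical Rellich identity; a weighted Rellich identity is also applied to Riesz transforms in \cite{CDLY}.

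In Section~\ref{sec:M} we recall the definitions and show that Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:K}, an estimate on manifolds with a group of isometries. Section~\ref{sec:vector} derives that estimate from the convexity just described, which is proved in Section~\ref{sec:convex}.

\section{The Riesz transform in polar coordinates}\label{sec:M}

We use the definitions of \cite[Section~2]{CRS}. There a function on $M$ is represented by a function $F(\theta,x')$ on $(0,\pi)\times\Sp_M$, with $\Sp_M$ a unit sphere, and both its norm and its Riesz transform are defined in terms of $F$. Up to a constant factor, the norm is
$$\|F\|_{L^p(L^2(M))}=\bigg(\int_0^\pi\Big(\int_{\Sp_M}|F(\theta,x')|^2\,dx'\Big)^{p/2}\omega_M(\theta)\,d\theta\bigg)^{1/p},$$
with the density $\omega_M$ given below. Compact manifolds will have no boundary, and Riemannian and Haar measures are normalized to have mass one.

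It suffices to prove Theorem~\ref{thm:main} for finite sums of eigenfunctions. These are dense in $L^p(L^2(M))$ by the Stone--Weierstrass theorem, so the linear operator $\nabla_M(-\Delta_M)^{-1/2}$ then extends by continuity. The extension agrees with the $L^2$ definition, because one of the spaces $L^2$ and $L^p(L^2)$ embeds continuously in the other.

\subsection{Mixed norms given by a group of isometries}

If $K$ is a compact group of isometries of a compact Riemannian manifold $X$, let
$$\|f\|_{p,K}=\bigg(\int_X\Big(\int_K|f(kx)|^2\,dk\Big)^{p/2}dx\bigg)^{1/p}.$$
The next theorem is proved in Sections~\ref{sec:vector} and~\ref{sec:convex}.

\begin{thm}[Mixed norm inequality]\label{thm:K}
Suppose that $X$ has nonnegative Ricci curvature, and let $\lambda>0$ and $1<p<\infty$. Then every finite sum $f$ of complex-valued eigenfunctions of $\LB_X$ satisfies
$$\big\|\,|\nabla_X(\lambda-\LB_X)^{-1/2}f|\,\big\|_{p,K}\le C_p\|f\|_{p,K}.$$
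\end{thm}

\subsection{The case of $\Sp^d$ and $P_d(\Real)$}

Here $d\ge2$ and $\lambda_M=(\frac{d-1}{2})^2$. For the sphere, $F(\theta,x')=f(\cos\theta,x'\sin\theta)$ with $x'\in\Sp^{d-1}$, and $\omega_M(\theta)=(\sin\theta)^{d-1}$. Functions on $P_d(\Real)$ are identified with even functions on $\Sp^d$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=\Sp^d,P_d(\Real)$]
Let $X=\Sp^d$, and let $K=O(d)$ act on $x'$. The average over $K$ is the average over $\Sp^{d-1}$, so $\|\cdot\|_{p,K}$ is the norm of $L^p(L^2(M))$. Apply Theorem~\ref{thm:K} with $\lambda=\lambda_M$.
\end{proof}

\subsection{The case of $\CP$, $\HP$ and $\Ca$}

For these spaces, with $l\ge2$, let $\F=\mathbb{C},\mathbb{H},\mathbb{O}$ and $m=l-2,\,2l-3,\,3$, respectively. Put $d=\dim_\Real\F$ and $\lambda_M=(\frac{m+d}{2})^2$. In the coordinates that \cite{CRS} takes from Sherman \cite{Sherman}, we have $\Sp_M=\Sp^d$, $\omega_M(\theta)=(\sin\frac\theta2)^{2d-1}(\cos\frac\theta2)^{2m+1}$, and
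\begin{equation}\label{eq:polar}
\LB_MF=\frac{\partial_\theta(\omega_M\partial_\theta F)}{\omega_M}+\frac{\LB_{\Sp^d}F}{\sin^2\frac\theta2},
\qquad
|\nabla_MF|^2=|\partial_\theta F|^2+\frac{|\nabla_{\Sp^d}F|^2}{\sin^2\frac\theta2}.
\end{equation}
The finite sums of eigenfunctions are the polynomials in $r$ and $rx'$, where $r=\sin^2\frac\theta2$.

We transfer these objects to a round sphere with the Hopf map
$$h(z)=(2\xi\bar\eta,\,|\xi|^2-|\eta|^2),\qquad z=(\xi,\eta)\in\F^2.$$
It maps $\Sp^{2d-1}$ to $\Sp^d$, and for smooth $\psi$ on $\Sp^d$ we have the standard formulas
\begin{equation}\label{eq:hopf}
\begin{gathered}
\LB_{\Sp^{2d-1}}(\psi\circ h)=4(\LB_{\Sp^d}\psi)\circ h,\qquad
|\nabla_{\Sp^{2d-1}}(\psi\circ h)|^2=4|\nabla_{\Sp^d}\psi|^2\circ h,\\
\int_{\Sp^{2d-1}}\psi(h(z))\,dz=\int_{\Sp^d}\psi(x')\,dx'.
\end{gathered}
\end{equation}
To check them, note that the components of $h$ are harmonic. For $\zeta\in\F$, the gradients of $\langle2\xi\bar\eta,\zeta\rangle$ and $|\xi|^2-|\eta|^2$ are $2(\zeta\eta,\bar\zeta\xi)$ and $2(\xi,-\eta)$, so the components of $h$ have orthogonal gradients of length $2|z|$. Extend $\psi$ to be homogeneous of degree zero; the chain rule gives the first two formulas. By the first one, $\psi\circ h$ has mean zero whenever $\psi$ is a nonconstant spherical harmonic, which gives the third.

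\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=\CP,\HP,\Ca$]
Let $X$ be the sphere of radius $2$ in $\F^2\times\Real^{2m+2}$. Write its points as $(2z\sin\frac\theta2,\,2y\cos\frac\theta2)$, with $z\in\Sp^{2d-1}$ and $y\in\Sp^{2m+1}$. Its metric is
$$d\theta^2+4\sin^2\tfrac\theta2\,|dz|^2+4\cos^2\tfrac\theta2\,|dy|^2,$$
so its measure is a constant multiple of $\omega_M(\theta)\,d\theta\,dz\,dy$. Set $F^\sharp(\theta,z,y)=F(\theta,h(z))$. If $F$ is a polynomial in $r$ and $rx'$, then $F^\sharp$ is a polynomial on $X$, and \eqref{eq:polar} and \eqref{eq:hopf} give
$$\LB_XF^\sharp=(\LB_MF)^\sharp,\qquad|\nabla_XF^\sharp|=|\nabla_MF|^\sharp.$$
Thus eigenfunctions lift to eigenfunctions with the same eigenvalue, and
$$(R_MF)^\sharp=|\nabla_X(\lambda_M-\LB_X)^{-1/2}F^\sharp|.$$
Let $K=O(2d)$ act on $z$. Since $h$ preserves the measures, $\|G^\sharp\|_{p,K}$ is a fixed multiple of $\|G\|_{L^p(L^2(M))}$ for every $G$. Now apply Theorem~\ref{thm:K} to $F^\sharp$.
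\end{proof}

\begin{rem}
One can also take $X=M$ in Theorem~\ref{thm:K}, with $K$ the isotropy group of a point. Its orbits are the geodesic spheres, so Theorem~\ref{thm:main} holds as well for the mixed norm in geodesic polar coordinates on each $M$.
\end{rem}

\section{The averaging argument and the vector-valued inequality}\label{sec:vector}

From now on $N$ is a compact Riemannian manifold with nonnegative Ricci curvature, and $\nabla$ and $\dive$ refer to $N$. Operators act componentwise on $\Real^n$-valued functions, and squared lengths are summed over the components.

\begin{thm}[Vector-valued inequality]\label{thm:vector}
Let $g=\sum_jg_j$ be a finite sum, where $g_j:N\to\Real^n$ and $-\LB_Ng_j=\kappa_j^2g_j$ with $\kappa_j>0$. Put $\cR g=|\nabla(-\LB_N)^{-1/2}g|$. Then, for $1<p<\infty$,
$$\|\cR g\|_{L^p(N)}\le C_p\|g\|_{L^p(N)}.$$
\end{thm}

This is the vector-valued form of Bakry's inequality \cite{Bakry}. Before proving it, we carry out the averaging of \cite{HR,RdF}. An extra circle variable takes care of the shift $\lambda$.

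\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $N$ be the product of $X$ with a circle of length $2\pi/\sqrt\lambda$, and define $g:N\to L^2(K)$ by
$$g(x,s)(k)=e^{i\sqrt\lambda s}f(kx).$$
The eigenspaces of $\LB_X$ are finite-dimensional and $K$-invariant. Hence $f(kx)$ is a finite sum $\sum_j\gamma_j(k)\varphi_j(x)$, with $\gamma_j$ continuous and $\varphi_j$ an eigenfunction. So $g$ takes values in a finite-dimensional subspace of $L^2(K)$, which we identify isometrically with some $\Real^n$. On these functions $-\LB_N$ acts as $\lambda-\LB_X$, and therefore $g$ is as in Theorem~\ref{thm:vector}.

Let $v=(\lambda-\LB_X)^{-1/2}f$. As $K$ acts by isometries, $(-\LB_N)^{-1/2}g$ is given by $e^{i\sqrt\lambda s}v(kx)$, and
$$|g(x,s)|^2=\int_K|f(kx)|^2\,dk,\qquad
\cR g(x,s)^2=\int_K\big(|\nabla_Xv|^2+\lambda|v|^2\big)(kx)\,dk.$$
Consequently $\||\nabla_Xv|\|_{p,K}\le\|\cR g\|_{L^p(N)}\le C_p\|g\|_{L^p(N)}=C_p\|f\|_{p,K}$.
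\end{proof}

Given $g$ as in Theorem~\ref{thm:vector}, define on $[0,\infty)\times N$
$$U(t,x)=\sum_j\kappa_j^{-1}e^{-\kappa_jt}g_j(x),\qquad u=\partial_tU.$$
Both functions are annihilated by $\cL=\partial_t^2+\LB_N$, and at $t=0$ we have $u=-g$ and $|\nabla U|=\cR g$. Fix $\varepsilon>0$. For $a\ge1$, consider the smooth functions
$$w_a=\big(\varepsilon^2+a^2|u|^2+|\nabla U|^2\big)^{1/2},\qquad\Phi_a(t)=\int_Nw_a(t,x)^p\,dx.$$

\begin{lem}[Convexity]\label{lem:convex}
With $b$ and $c$ as in \eqref{eq:constants}, $\Phi_a''\ge a(c/b)^2\,\Phi_1''$ on $[0,\infty)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Take $a=C_p$. By Lemma~\ref{lem:convex}, $\Phi_a-2^p\Phi_1$ is convex. It has the finite limit $(1-2^p)\varepsilon^p$ as $t\to\infty$, so it is nonincreasing, and
$$\Phi_a(0)-2^p\Phi_1(0)\ge(1-2^p)\varepsilon^p.$$
Let $\varepsilon\to0$ and take $p$-th roots. We obtain
$$2\|\cR g\|_{L^p(N)}\le\big\|\big(a^2|g|^2+(\cR g)^2\big)^{1/2}\big\|_{L^p(N)}\le a\|g\|_{L^p(N)}+\|\cR g\|_{L^p(N)}.$$
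The last term is finite and can be subtracted.
\end{proof}

\section{Convexity estimates}\label{sec:convex}

It remains to prove Lemma~\ref{lem:convex}. Write $D=(\partial_t,\nabla)$ and $W_a=(au,\nabla U)$, so that
$$w_a^2=\varepsilon^2+|W_a|^2,\qquad|DW_a|^2=a^2|Du|^2+|\nabla u|^2+|\nabla^2U|^2.$$
Differentiating the first identity gives $|Dw_a|\le|DW_a|$. We omit the subscript when $a=1$, and for fixed $t$ we set
$$I=\int_Nw^{p-2}|Du|^2\,dx,\qquad J=\int_Nw^{p-2}|DW|^2\,dx.$$
We shall use Bochner's formula \cite[Chapter~9]{Petersen}: for smooth real $\varphi$ on $N$,
$$\tfrac12\LB_N|\nabla\varphi|^2=|\nabla^2\varphi|^2+\langle\nabla\varphi,\nabla\LB_N\varphi\rangle+\operatorname{Ric}(\nabla\varphi,\nabla\varphi).$$

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
We compare both second derivatives with $I$.

\smallskip
\noindent\textbf{Lower estimate for $\Phi_a''$.}
Since $\cL u=0$, we have $\frac12\cL|u|^2=|Du|^2$. Since $\cL U=0$ and $\operatorname{Ric}\ge0$, Bochner's formula gives $\frac12\cL|\nabla U|^2\ge|\nabla u|^2+|\nabla^2U|^2$. Thus $\frac12\cL w_a^2\ge|DW_a|^2$, and by the chain rule
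$$\tfrac1p\cL w_a^p=w_a^{p-2}\Big(\tfrac12\cL w_a^2+(p-2)|Dw_a|^2\Big)\ge c\,w_a^{p-2}|DW_a|^2.$$
The integral over $N$ of the left side is $\frac1p\Phi_a''$. On the right, $|DW_a|^2\ge a^2|Du|^2$, while $w\le w_a\le aw$ implies $a^2w_a^{p-2}\ge a^{\min\{p,2\}}w^{p-2}\ge a\,w^{p-2}$. Hence
\begin{equation}\label{eq:lower}
\tfrac1p\Phi_1''\ge cJ,\qquad\tfrac1p\Phi_a''\ge caI.
\end{equation}

\smallskip
\noindent\textbf{Upper estimate for $\Phi_1''$.}
With products summed over the $n$ components, consider the vector field $Y=(\partial_tu)\nabla U-u\nabla u$ on $N$. Using $\LB_NU=-\partial_tu$ and $\LB_Nu=-\partial_t^2u$, we find
\begin{align*}
\tfrac12\partial_t^2w^2&=u\,\partial_t^2u+\langle\nabla U,\nabla\partial_tu\rangle+|Du|^2,\\
\dive Y&=u\,\partial_t^2u+\langle\nabla U,\nabla\partial_tu\rangle-|Du|^2.
\end{align*}
So $\frac12\partial_t^2w^2=2|Du|^2+\dive Y$. The chain rule in $t$ and an integration by parts on $N$ now yield
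\begin{align*}
\tfrac1p\Phi_1''&=\int_Nw^{p-2}\Big(2|Du|^2+\dive Y+(p-2)(\partial_tw)^2\Big)\,dx\\
&=\int_Nw^{p-2}\Big(2|Du|^2-(p-2)\frac{\langle\nabla w,Y\rangle}{w}+(p-2)(\partial_tw)^2\Big)\,dx.
\end{align*}
Here $|Y|\le w|Du|$ by the Cauchy--Schwarz inequality. Moreover, $|\nabla w|\le|DW|$ and $|\partial_tw|\le|\partial_tW|=|Du|\le|DW|$. Therefore
$$\tfrac1p\Phi_1''\le b\int_Nw^{p-2}|Du|\,|DW|\,dx\le b\sqrt{IJ}.$$
Together with the first inequality in \eqref{eq:lower}, this gives $\sqrt J\le(b/c)\sqrt I$, and so
$$\tfrac1p\Phi_1''\le\frac{b^2}{c}\,I.$$
The lemma now follows from the second inequality in \eqref{eq:lower}.
\end{proof}

\end{document}
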